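# Subnormal and completely hyperexpansive completions on arbitrary directed trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the existence of subnormal and completely hyperexpansive completions for any set of prescribed weights on any directed tree, with any prescribed bound on the norm. For finite data, the subnormal problem becomes a finite system of linear matrix inequalities. For data on a full subtree, we give a positivity criterion in the data alone and a formula for the least norm. On trees with one branching vertex, this covers the infinite trunk, and we obtain a closed-form solution when the trunk has length one. We also give sharp bounds on numbers of atoms and answer a question of Exner, Jung, Stochel and Yun in the negative.

## 1. Introduction and results

Let $T$ be a directed tree, with or without a root. Let $V$ be its vertex set and $V^\circ$ the set of non-root vertices. We write $\operatorname{par}v$ for the parent of $v$, $\operatorname{Chi}^n(u)$ for the $n$-th generation below $u$, and $\operatorname{Des}(u)=\bigcup_{n\ge0}\operatorname{Chi}^n(u)$. A weighted shift acts on $\ell^2(V)$ by
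$$Se_u=\sum_{v\in\operatorname{Chi}(u)}\lambda_ve_v .$$

The *data* are positive numbers $\lambda_v$, $v\in A$, where $\emptyset\ne A\subset V^\circ$. A *completion* is a bounded weighted shift with positive weights that extend the data. We assume that $T$ is countable and leafless, since otherwise there is no subnormal or completely hyperexpansive completion.

Throughout, $0<M<\infty$, and $\varepsilon=1/M$ unless another value is specified. An *$M$-completion* is a subnormal completion with $\|S\|^2\le M$. Its *Berger measure* at $u$ is the measure with moments $\|S^ne_u\|^2$.

### 1.1. Previous results

For unilateral shifts, the subnormal problem is due to Stampfli [12] and was solved by Curto and Fialkow [3]. The completely hyperexpansive problem was solved in [6].

Exner, Jung, Stochel and Yun [4, 5] posed the problem for subtrees of directed trees and studied it on $T_{\eta,\kappa}$. This tree has a trunk $-\kappa\to\dots\to0$ and $\eta$ branches $0\to(i,1)\to(i,2)\to\cdots$, where $2\le\eta\le\infty$ and $0\le\kappa\le\infty$. The *$p$-generation problem* prescribes the trunk weights and the $\lambda_{i,j}$ with $j\le p$.

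They reduced the case $p=1$, $\kappa<\infty$ to the classical problem. For $p\ge2$ they obtained a solution explicit in the data when $(\eta,\kappa,p)=(2,1,2)$, with two-atomic measures. They also showed that $\lceil(p+\kappa+1)/2\rceil$ atoms per branch suffice when $\eta,\kappa<\infty$.

The most general results I know are Buchała's [2, Theorems 5.1 and 6.1], the second building on Lee [9]. For $\kappa<\infty$, they characterize solvability of the $p$-generation problem by the existence of $\eta(\kappa+1)$ numbers. These must satisfy nonlinear equations and inequalities that depend on a chosen number of atoms in each branch. Three questions about subnormal completions are left open in [2, §5]:

1. Solve the problem for $\kappa=\infty$.
2. Compute the infimum of the norms of the completions [2, Problem 5.8].
3. Decide whether solvability for every finite trunk implies solvability for the infinite trunk ([5, Problem 4.10], as stated in [2]). It does if the completions have uniformly bounded norms [2, Theorem 5.7].

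On general trees, Pikul [10] studied the related problem of extending completely specified shifts backwards.

### 1.2. Arbitrary trees

For a real sequence $m=(m_k)_{0\le k\le N}$, $N\le\infty$, put
$$H_{2n}(m)=(m_{i+j})_{i,j=0}^n,\qquad H_{2n+1}(m)=(m_{i+j+1}-\varepsilon m_{i+j})_{i,j=0}^n .$$
Call $m$ *$\varepsilon$-positive* if $H_n(m)\succeq0$ for all integers $0\le n\le N$.

A subtree $W$ is *full* if it has an edge, is closed under taking parents, and each $u\in W$ has either all its children in $W$ or none. In the first case $u$ is *inner*, and in the second it is *terminal*. The whole tree is full, and so is every $p$-generation truncation of $T_{\eta,\kappa}$.

Let $N_v\le\infty$ be the number of proper ancestors of $v$, and put $Bg(u)=\sum_{v\in\operatorname{Chi}(u)}g(v)$. An *$\varepsilon$-system* on $W$ is a family of $\varepsilon$-positive sequences $m_v=(m_{v,k})_{0\le k\le N_v}$, $v\in W$, such that for every inner $u$,
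$$m_{u,k}\ \ge\sum_{v\in\operatorname{Chi}(u)}m_{v,k+1}\quad(0\le k\le N_u),\qquad\text{with equality if }k<N_u.\tag{1}$$

**Theorem 1.** Let $A$ be arbitrary, and let $W$ be any full subtree containing $A$.

(a) An $M$-completion exists if and only if there is an $\varepsilon$-system on $W$ with $m_{v,0}>0$ for $v\in W$ and $m_{v,0}=\lambda_v^2m_{\operatorname{par}v,0}$ for $v\in A$.

(b) A completely hyperexpansive completion with $\|S\|^2\le M$ exists if and only if there are a $1$-system on $W$ and a function $w:W\to(0,\infty)$ such that

- $w(v)=\lambda_v^2w(\operatorname{par}v)$ for $v\in A$;
- $m_{u,0}=Bw(u)-w(u)$ for inner $u$;
- $m_{v,0}\le(M-1)w(v)$ for $v\in W$.

(c) If $A$ is finite, the existence of an $M$-completion is equivalent to the solvability of an explicit finite system of linear matrix inequalities. The same holds for the existence of a subnormal completion with no norm bound.

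The set $A$ need not be connected. When it comes from a full subtree, the unknowns can be eliminated.

Fix integer levels with $|v|=|\operatorname{par}v|+1$. A *test* is a pair $(y,z)$ of finitely supported real functions on $W$, with $z$ supported on inner vertices. For a maximal directed path $\xi$ in $W$ and a function $g$ on $W$, put
$$P_\xi(t)=\sum_{v\in\xi}\big(y(v)+z(v)t\big)t^{|v|},\qquad \langle y,z;g\rangle=\sum y(v)g(v)+\sum z(v)Bg(v).$$
We say that $g$ satisfies $(\mathrm P_M)$ if $\langle y,z;g\rangle\ge0$ whenever all $P_\xi$ are nonnegative on $(0,M]$. With $\inf\emptyset=\infty$, let
$$\tau(y,z)=\inf\{t>0:\ P_\xi(t)<0\text{ for some }\xi\}.$$

**Theorem 2.** Let $W$ be full. In each part, let $w>0$ be determined, up to a constant factor, by $w(v)=\lambda_v^2w(\operatorname{par}v)$ for $v\in A$.

(a) Let $A=W\cap V^\circ$, and assume the necessary condition $Bw<\infty$ at inner vertices. Put
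$$M_*=\sup\{\tau(y,z):\ \langle y,z;w\rangle<0\}.$$
The following are equivalent: an $M$-completion exists; $w$ satisfies $(\mathrm P_M)$; $M\ge M_*$. Thus a subnormal completion exists exactly when $M_*<\infty$. The least norm is then attained and equals $\sqrt{M_*}$.

(b) Let $A$ consist of all children of vertices of $W$. A completely hyperexpansive completion exists if and only if $\Gamma=\sup_WBw/w<\infty$ and $Bw-w$ satisfies $(\mathrm P_1)$ on $W$. The least norm is then $\sqrt\Gamma$.

Part (a) answers questions 1 and 2, and does so on every tree.

### 1.3. One branching vertex

Consider the $p$-generation problem on $T_{\eta,\kappa}$, under the necessary condition $\sum_i\lambda_{i,1}^2<\infty$. Normalize $w(0)=1$, so that
$$w(i,j)=\lambda_{i,1}^2\cdots\lambda_{i,j}^2,\qquad w(-k)=(\lambda_0\cdots\lambda_{-k+1})^{-2}.$$
Put $\beta_i=(w(i,p),\dots,w(i,1))$. For $\theta=(\theta_0,\dots,\theta_{d-1})\in\mathbb R^d$, define a quantity that depends on the $i$-th branch alone:
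$$h_i(\theta)=\inf\Big\{x_d+\sum_{k<d}\theta_kx_k:\ (\beta_i,x_0,\dots,x_d)\text{ is $\varepsilon$-positive}\Big\}.$$

For $\kappa=1$ we use four constants per branch. Lemma 10 shows that they are well defined.

- Call $\beta_i$ *regular* if $H_{p-1}(\beta_i)$ and $H_{p-2}(\beta_i)$ are positive definite, where $H_{-1}$ is empty. Define $a_i$ by $\det H_p(\beta_i,a_i)=0$. Write the solution $x'$ of $\det H_{p+1}(\beta_i,a_i+u,x')=0$ as $x'=c_i+2b_iu+u^2/D_i$.
- Call $\beta_i$ *singular* if it is not regular but consists of the moments of orders $0,\dots,p-1$ of a measure on $[\varepsilon,\infty)$. Let $a_i,c_i$ be the next two moments of that measure, and let $b_i=D_i=0$.

**Theorem 3.**

(a) For $\kappa<\infty$, an $M$-completion exists if and only if the following holds with $d=\kappa$:
$$w(-d)+\sum_{k<d}\theta_kw(-k)\ \ge\ \sum_ih_i(\theta)\qquad\text{for all }\theta\in\mathbb R^d.$$
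For $\kappa=\infty$, one exists if and only if this holds for every finite $d$.

(b) Let $\kappa=1$, with $p$ and $\eta$ arbitrary. An $M$-completion exists if and only if each $\beta_i$ is regular or singular and, for some $\theta\ge0$,
$$\sum_i\big(a_i+D_i(\theta-b_i)_+\big)=1,\qquad \sum_i\big(c_i+D_i(\theta^2-b_i^2)_+\big)\le\lambda_0^{-2}.$$
The second sum has the same value for all solutions $\theta\ge0$ of the first equation.

(c) Let $\kappa=1$ and $p=2$. Put $\alpha_i=\lambda_{i,1}^2$, $t_i=\lambda_{i,2}^2$, and
$$X=1-\sum\alpha_i/t_i,\qquad Y=\lambda_0^{-2}-\sum\alpha_i/t_i^2,$$
$$F(s)=Y-2sX+\sum\alpha_i(s-1/t_i)_+^2,\qquad G(s)=X+\sum\alpha_it_i(s-1/t_i)_+^2 .$$
A subnormal completion exists if and only if $\sup t_i<\infty$ and either $X=0\le Y$, or $X>0$ and $F>0$ on $\mathbb R$. The least squared norm is $\sup t_i$ in the first case and $\max\{\sup t_i,\ \sup_{\mathbb R}G/F\}$ in the second.

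For $\kappa\ge2$ our criteria are variational, and we do not claim a closed form.

**Theorem 4.** Let $\kappa<\infty$ and $n=\lceil(p+\kappa)/2\rceil$. Let $K_i$ denote the cardinality of the support of the Berger measure at $(i,1)$. If an $M$-completion exists, then one exists with
$$K_i\le n\ \text{ for all } i,\qquad \sum_i(K_i-p)_+\le\kappa .$$
In particular, all but at most $\kappa$ branches have at most $p$ atoms.

The thresholds are sharp. For all $\eta,\kappa,p,M$, there are data that have an $M$-completion and for which every $M$-completion has $K_1\ge n$ and $K_i\ge\min(p,n)$ for all $i$. If $p+\kappa$ is even, this holds for every subnormal completion of these data.

**Theorem 5.** Consider $p$-generation data on $T_{\eta,\infty}$ and their restrictions to $T_{\eta,\kappa}$, $\kappa<\infty$.

(a) For all $\eta$ and $p$, there are data whose restriction to each $T_{\eta,\kappa}$ has a subnormal completion, of least norm
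$$\Big(2\sin\frac{\pi}{4n+2}\Big)^{-1},\qquad n=\lceil(p+\kappa)/2\rceil .$$
These data have no subnormal completion on $T_{\eta,\infty}$. So the answer to question 3 is negative.

(b) Suppose that every restriction has a subnormal completion and that $\sum_k\lambda_{-k}=\infty$. Put $\bar m_k=\sum_iw(i,p-k)$ for $k<p$, and $\bar m_{p+k}=w(-k)$ for $k\ge0$. Then an $M$-completion exists on $T_{\eta,\infty}$ if and only if $\bar m$ is $\varepsilon$-positive.

## 2. Preliminaries

A positive measure $\rho$ *represents* $(m_k)_{0\le k\le N}$ if $\int r^kd\rho=m_k$ for $k<N$ and, when $N<\infty$, $\int r^Nd\rho\le m_N$.

**Lemma 6.** For $1\le N<\infty$, the following are equivalent:

1. $(m_0,\dots,m_N)$ is $\varepsilon$-positive.
2. $(m_N,\dots,m_0)$ is the moment sequence of a measure on $[0,M]$.
3. $(m_0,\dots,m_N)$ is represented by a measure $\rho$ on $[\varepsilon,\infty)$.

One can take $\rho$ supported on at most $\lceil N/2\rceil$ points. This bound and the equivalence of 1 and 3 also hold for $\varepsilon=0$. The equivalence of 1 and 3 also holds for $N=\infty$ and $\varepsilon\ge0$.

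*Proof.* After reversing rows and columns, 1 ⇔ 2 is the classical Hankel criterion for the truncated Hausdorff problem [8, Ch. III, §2].

Given $\sigma$ as in 2, take for $\rho$ the image of $t^N\sigma$ under $t\mapsto1/t$. Conversely, take the image of $r^N\rho$ and add an atom at $0$.

For the bound, lower $m_N$ to the least value that preserves $\varepsilon$-positivity. The reversed sequence then lies on the boundary of the moment cone of $[0,M]$. By [8, Theorem III.4.1], it has a measure with at most $N/2$ atoms, endpoints counting $1/2$. By minimality there is no atom at $0$. Hence there are at most $\lceil N/2\rceil$ atoms.

The case $\varepsilon=0$ follows by translating $r$. The case $N=\infty$ is Stieltjes' theorem, translated. ∎

Consequently, an $\varepsilon$-positive sequence is nonnegative and satisfies $\varepsilon m_k\le m_{k+1}$. The property is preserved by sums, limits, truncation, deleting the first term, and increasing the last term. Considering $r\le R$ and $r>R$ separately also gives
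$$m_k\le R^{k-j}m_j+R^{k-l}m_l\qquad(j\le k<l\le N,\ R>0).\tag{2}$$

Let $\mathcal C_M$ be the set of $g:V\to[0,\infty)$ such that, for every $u$, the sequence $(B^ng(u))_{n\ge0}$ consists of the moments of a finite measure $\mu_u$ on $[0,M]$. Comparing moments gives the consistency relation familiar from [7]:
$$t\,\mu_u=\sum_{v\in\operatorname{Chi}(u)}\mu_v .\tag{3}$$
In particular, $\mu_v(\{0\})=0$ for $v\in V^\circ$.

**Lemma 7.** Let $w:V\to(0,\infty)$, and let $S$ have weights $\lambda_v^2=w(v)/w(\operatorname{par}v)$. Then $S$ is subnormal with $\|S\|^2\le M$ if and only if $w\in\mathcal C_M$. It is completely hyperexpansive with $\|S\|^2\le M$ if and only if $Bw\le Mw$ and $Bw-w\in\mathcal C_1$.

*Proof.* We have $\|S\|^2=\sup Bw/w$ and, for bounded $S$, $B^nw(u)=w(u)\|S^ne_u\|^2$. By [7, 6.1.3 and 7.1.4], a bounded $S$ is subnormal exactly when all sequences $(\|S^ne_u\|^2)_n$ are Stieltjes moment sequences. It is completely hyperexpansive exactly when they are all completely alternating. The latter is equivalent to their first differences being moment sequences on $[0,1]$; see [1, Remark 1]. ∎

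Prescribing a weight is thus a linear condition on a function $w$ that ranges over a convex cone.

## 3. A moment problem on trees

For every vertex $\ell$ there is a function $\pi>0$ on $\operatorname{Des}(\ell)$ with $\pi(\ell)=1$ and $B\pi=\pi$. To obtain one, split the value at each vertex among its children in any positive proportions.

**Proposition 8.** Let $W$ be full, and let $g:W\to[0,\infty)$ satisfy $Bg<\infty$ at inner vertices. The following are equivalent:

(i) $g$ extends to a member of $\mathcal C_M$.

(ii) $g(v)=m_{v,0}$ for some $\varepsilon$-system on $W$.

(iii) $g$ satisfies $(\mathrm P_M)$.

Moreover, given a system as in (ii), choose at each terminal $\ell$ any measure $\rho_\ell$ on $[\varepsilon,\infty)$ representing $m_\ell$, and any $\pi$ as above. Then
$$g(v)=\pi(v)\int r^{-j}\,d\rho_\ell,\qquad v\in\operatorname{Chi}^j(\ell),\tag{4}$$
defines an extension in $\mathcal C_M$. Its measure $\mu_\ell$ is the image of $\rho_\ell$ under $r\mapsto1/r$. If $g>0$ on $W$, the extension is positive.

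The finiteness of $Bg$ is automatic under (i), and under (ii) it follows from (1) and $\varepsilon m_{v,0}\le m_{v,1}$.

*Proof.* **(i) ⇒ (ii).** For non-root $v$ put $m_{v,k}=\int t^{-k}d\mu_v$. At the root, if there is one, put $m_{v,0}=g(v)$. By (3),
$$\int_{(0,M]}t^{-k}d\mu_u=\sum_{v\in\operatorname{Chi}(u)}\int t^{-k-1}d\mu_v .$$
This gives (1), and also $m_{v,k}\le g(\operatorname{par}^kv)<\infty$ for $k\le N_v$. The sequences are $\varepsilon$-positive by Lemma 6.

**(ii) ⇒ (i), and the last assertion.** A terminal vertex $\ell$ is not the root, so $\rho_\ell$ has mass $g(\ell)$. For $v\in\operatorname{Chi}^j(\ell)$ with $j\ge1$, put
$$m_{v,k}=\pi(v)\int r^{k-j}d\rho_\ell\qquad(0\le k\le N_v).$$
This extends the system to an $\varepsilon$-system on $V$. Put $g(v)=m_{v,0}$, in agreement with (4).

For $u\in V$ and $n\ge1$, iterating (1) gives
$$\sum_{v\in\operatorname{Chi}^n(u)}(m_{v,0},\dots,m_{v,n})=\big(B^ng(u),\dots,Bg(u),g'\big),\qquad g'\le g(u).$$
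Hence $(B^ng(u),\dots,g(u))$ is $\varepsilon$-positive. By Lemma 6, every initial segment of $(B^ng(u))_n$ is a moment sequence on $[0,M]$. By weak compactness, so is the whole sequence. Finally, $B^ng(\ell)=\int r^{-n}d\rho_\ell$, which identifies $\mu_\ell$.

**(i) ⇒ (iii).** Take a test with all $P_\xi\ge0$ on $(0,M]$, and extend $y,z$ by zero to $V$. Choose $\omega\in W$ and $n\ge1$ such that their supports lie in $\bigcup_{j<n}\operatorname{Chi}^j(\omega)$. For $v\in\operatorname{Chi}^n(\omega)$ put
$$Q_v(t)=\sum_u\big(y(u)+z(u)t\big)t^{|u|-|\omega|},\qquad \sigma_v=t^{-n}\mu_v,$$
where $u$ runs over the path from $\omega$ to $v$. Each $Q_v$ equals $t^{-|\omega|}P_\xi$ for some $\xi$. So $Q_v\ge0$ on $[0,M]$, and $y(\omega)=Q_v(0)\ge0$.

For $u\in\operatorname{Chi}^j(\omega)$ with $j<n$, relation (3) shows that $\mu_u=t^j\sum_{v\in\operatorname{Chi}^{n-j}(u)}\sigma_v$ on $(0,M]$. Therefore
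$$\langle y,z;g\rangle=y(\omega)\mu_\omega(\{0\})+\sum_v\int Q_v\,d\sigma_v\ \ge0 .$$

**(iii) ⇒ (ii).** We use M. Riesz's extension theorem (see [11]). It says that a positive functional on a subspace $\mathcal E$ of a space $\mathcal F$ of real functions extends positively to $\mathcal F$, provided every member of $\mathcal F$ is dominated by a member of $\mathcal E$.

Let $\Omega$ be the set of maximal directed paths in $W$. Let $\mathcal F$ be spanned by the following functions on $\Omega\times(0,M]$:
$$f_{v,k}(\xi,t)=\mathbf 1_{v\in\xi}\,t^{|v|-k},\qquad v\in W,\ -1\le k\le N_v .$$
Let $\mathcal E$ consist of the functions $(\xi,t)\mapsto P_\xi(t)$ that come from tests. By (iii), applied to a test and to its negative, $L(P)=\langle y,z;g\rangle$ is well defined on $\mathcal E$. It is positive, again by (iii).

We have $f_{v,-1}\le Mf_{v,0}$, and $f_{v,k}\le f_{\operatorname{par}^kv,0}$ for $k\ge0$. So $L$ extends positively to $\mathcal F$.

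Put $m_{v,k}=L(f_{v,k})$ for $k\ge0$. The quadratic forms of the matrices $H_n(m_v)$ are the values of $L$ at functions
$$f_{v,0}\,q(1/t)^2\quad\text{or}\quad f_{v,0}\,(1/t-\varepsilon)\,q(1/t)^2,$$
with $q$ a real polynomial. These functions are nonnegative, so $m_v$ is $\varepsilon$-positive.

It remains to prove (1), including at vertices with infinitely many children. For inner $u$ and finite $J\subset\operatorname{Chi}(u)$, put
$$e^J_k=L\Big(f_{u,k-1}-\sum_{v\in J}f_{v,k}\Big),\qquad0\le k\le N_u+1 .$$
The function in parentheses is $t^{|u|+1-k}$ times an indicator that does not depend on $k$. By the same argument, $e^J$ is $\varepsilon$-positive. In particular,
$$0\le e^J_{k+1}=m_{u,k}-\sum_{v\in J}m_{v,k+1}\le m_{u,k},$$
which gives the inequality in (1).

As $J$ increases to $\operatorname{Chi}(u)$, we have $e_0^J=Bg(u)-\sum_{v\in J}g(v)\to0$. For $k<N_u$, (2) gives
$$e^J_{k+1}\le R^{k+1}e_0^J+m_{u,k+1}/R\qquad\text{for every }R>0.$$
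Hence $e^J_{k+1}\to0$, which is the equality in (1). ∎

## 4. Proofs of Theorems 1 and 2

**Proof of Theorem 1(a).** Combine Lemma 7 with Proposition 8. ∎

**Proof of Theorem 1(b).** For necessity, apply Lemma 7 and Proposition 8 to $g=Bw-w\in\mathcal C_1$.

Conversely, extend $g(v)=m_{v,0}$ to a member of $\mathcal C_1$ by (4). At a terminal $\ell$, put $\gamma_j=\int r^{-j}d\rho_\ell$. Since $\rho_\ell$ lives on $[1,\infty)$, we have $0\le\gamma_j\le\gamma_0\le(M-1)w(\ell)$. Extend $w$ by
$$w(v)=\pi(v)\big(w(\ell)+\gamma_0+\dots+\gamma_{j-1}\big),\qquad v\in\operatorname{Chi}^j(\ell).\tag{5}$$
Then $w>0$ and $Bw-w=g\le(M-1)w$ on $V$. Lemma 7 finishes the proof. ∎

**Proof of Theorem 1(c).** Choose $\omega$ with $A\subset\operatorname{Des}(\omega)\setminus\{\omega\}$. Let $U_0$ be the union of the paths from $\omega$ to $A$. Form a finite rooted tree $U$ from $U_0$ in two steps:

- Attach one new leaf to each vertex that has children both inside and outside $U_0$.
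- If $\omega$ is not the root of $T$, attach a new root above $\omega$.

Define systems on $U$ by (1), counting ancestors in $U$ and treating its leaves as terminal. We claim that an $M$-completion exists if and only if there is an $\varepsilon$-system on $U$ with
$$m_{v,0}\ge1\quad(v\in U),\qquad m_{v,0}=\lambda_v^2m_{\operatorname{par}v,0}\quad(v\in A).\tag{6}$$
This is a finite system of linear matrix inequalities.

Suppose a completion exists, and take the system given by (a) for $W=V$. Give the new leaf at $u$ the sum of the sequences $m_v$ over the children $v\notin U_0$ of $u$. This sum converges by (1) and $\varepsilon m_{v,0}\le m_{v,1}$. Give the new root the one-term sequence $(m_{\omega,1})$. Truncating and rescaling yields (6).

Conversely, take a system on $U$ satisfying (6). At its leaves choose finitely supported representing measures on $[\varepsilon,\infty)$. Let $W$ be the full subtree whose inner vertices are the proper ancestors of elements of $A$. Assign measures to the terminal vertices of $W$ as follows:

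- Leaves of $U_0$ keep their measures.
- The measure at a new leaf is split, in positive proportions, among the children that it replaces.
- Terminal vertices outside $\operatorname{Des}(\omega)$ receive positive multiples of $\delta_\varepsilon$ with summable masses.

Define $\rho_u=r\sum_{v\in\operatorname{Chi}(u)}\rho_v$ recursively at the inner vertices of $W$. All these measures are finite, nonzero and finitely supported. Their moments form an $\varepsilon$-system on $W$.

By (1) and induction, $\rho_v$ represents the original $m_v$ for $v\in U_0$. So its mass is the original $m_{v,0}$, except that it may be smaller when $v$ is the root of $T$. In that case keep the original $m_{v,0}$, as (1) permits. Part (a) now proves the claim.

For the problem without a norm bound, ask for a $0$-system on $U$ satisfying (6), together with numbers $s_\ell$ such that $(s_\ell,m_\ell)$ is $0$-positive at each leaf $\ell$. An $\varepsilon$-system with $\varepsilon>0$ provides these, with $s_\ell=\int r^{-1}d\rho_\ell$.

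Conversely, let a finitely supported measure $\sigma_\ell$ on $[0,\infty)$ represent $(s_\ell,m_\ell)$. Then $r\sigma_\ell$ represents $m_\ell$ and lives on a finite subset of $(0,\infty)$. So all $m_\ell$ are $\varepsilon$-positive for a common $\varepsilon>0$. By (1), so are the other sequences. ∎

**Proof of Theorem 2(a).** The first equivalence follows from Lemma 7 and Proposition 8.

Call a test *negative* if $\langle y,z;w\rangle<0$. By continuity of the $P_\xi$, condition $(\mathrm P_M)$ says that every negative test has $\tau<M$. This implies $M\ge M_*$. For the converse it suffices to show that, when $M_*<\infty$, every negative test has $\tau<M_*$.

First, $M_*>0$. Indeed, for an edge $(u,v)$ of $W$, the test whose only nonzero values are $y(u)=\lambda_v^2/2$ and $y(v)=-1$ is negative and has $\tau=\lambda_v^2/2$.

Now take a negative test with $0<\tau<\infty$. Choose $\omega\in W$ such that $\operatorname{Des}(\omega)$ contains the supports, and increase $y(\omega)$ slightly. The test remains negative. Paths that avoid $\omega$ have $P_\xi=0$. Paths through $\omega$ give finitely many distinct Laurent polynomials, all now strictly positive on $(0,\tau]$. So the new test has a strictly larger $\tau$, as required. ∎

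**Proof of Theorem 2(b).** Every completion has $\|S\|^2\ge\Gamma$. The necessity of $(\mathrm P_1)$ follows from Lemma 7 and Proposition 8.

Conversely, let $\Gamma<\infty$ and put $g=Bw-w$ on $W$. The series $Bg$ converges absolutely at inner vertices, and $(\mathrm P_1)$ implies $g\ge0$. Proposition 8 gives a $1$-system with $m_{v,0}=g(v)\le(\Gamma-1)w(v)$.

Apply construction (5) with $M=\Gamma$, choosing $\pi(v)=w(v)/Bw(\ell)$ for the children $v$ of each terminal $\ell$. Since $w(\ell)+\gamma_0=Bw(\ell)$, it reproduces the prescribed values at these children. ∎

## 5. Proof of Theorem 3

From now on $T=T_{\eta,\kappa}$, $N=p+\kappa$, and the vertex $0$ has level $0$. The next lemma is a form of [4, Lemma 4.7] that keeps track of the norm.

**Lemma 9.** An $M$-completion exists if and only if there are measures $\rho_i$ on $[\varepsilon,\infty)$ with
$$\begin{aligned}\int r^kd\rho_i&=w(i,p-k)&&(0\le k<p),\\ \sum_i\int r^{p+k}d\rho_i&=w(-k)&&(0\le k<\kappa),\\ \sum_i\int r^{N}d\rho_i&\le w(-\kappa)&&(\text{if }\kappa<\infty).\end{aligned}\tag{7}$$
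In both directions one can arrange that $K_i=\#\operatorname{supp}\rho_i$.

*Proof.* Given a completion, let $\rho_i$ be the image of $\mu_{(i,p)}$ under $t\mapsto1/t$, and use (3).

Conversely, place the moments of $r^{p-j}\rho_i$ at $(i,j)$ and those of $r^{p+k}\sum_i\rho_i$ at $-k$. At the root, if there is one, use $w(-\kappa)$ instead. This is an $\varepsilon$-system, so Proposition 8 applies.

Finally, $\mu_{(i,p)}=t^{p-1}\mu_{(i,1)}$ and $\mu_{(i,1)}(\{0\})=0$, which gives the assertion about $K_i$. ∎

**Proof of Theorem 3(a).** Put $f(r)=r^d+\sum_{k<d}\theta_kr^k$. On $[\varepsilon,\infty)$ we have $rf(r)\ge-c$ for some $c\ge0$. Hence $h_i(\theta)\ge-c\lambda_{i,1}^2$, and $\sum_ih_i(\theta)$ is well defined in $(-\infty,\infty]$.

For necessity, take $x_k=\int r^{p+k}d\rho_i$ in the definition of $h_i$ and sum over $i$.

For sufficiency we verify $(\mathrm P_M)$. Take a test with all $P_\xi\ge0$ on $(0,M]$. At a vertex $u$ with a single child $v$, the coefficient $z(u)$ can be absorbed into $y(v)$. So we may assume that $z$ is supported at $0$.

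Let $d=\kappa$ if $\kappa<\infty$. Otherwise choose $d$ with $y(-k)=0$ for all $k>d$. Letting $t\to0$ shows that $y(-d)\ge0$. By adding an arbitrarily small positive number to $y(-d)$ and rescaling, it suffices to treat $y(-d)=1$.

Put $\theta_k=y(-k)$. For each $i$,
$$r^pf(r)+z(0)r^{p-1}+\sum_{j=1}^py(i,j)r^{p-j}\ge0\qquad(r\ge\varepsilon).$$
Integrate this against a measure representing any sequence that competes in $h_i(\theta)$. We obtain
$$h_i(\theta)\ge-z(0)w(i,1)-\sum_jy(i,j)w(i,j).$$
Summing over $i$ and using the hypothesis gives $\langle y,z;w\rangle\ge0$. Theorem 2(a) now applies. ∎

**Lemma 10.** If $(\beta_i,x,x')$ is $\varepsilon$-positive for some $x,x'$, then $\beta_i$ is regular or singular. In both cases the constants are well defined, with $a_i,b_i,c_i\ge0$ and $0\le D_i\le\lambda_{i,1}^2$. The sequence $(\beta_i,a_i+u,x')$ is $\varepsilon$-positive exactly when

- $u\ge0$ and $x'\ge c_i+2b_iu+u^2/D_i$, in the regular case;
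- $u=0$ and $x'\ge c_i$, in the singular case.

*Proof.* The first assertion follows from Lemma 6. We drop the index $i$.

In the singular case, a kernel vector of $H_{p-1}$ or $H_{p-2}$ gives a nonzero polynomial of degree less than $p$ that is nonnegative on $[\varepsilon,\infty)$. It has integral zero against every measure on $[\varepsilon,\infty)$ with moments $\beta$. Every such measure lives on its zeros, so it is determined by $\beta$ through a Vandermonde system. Lemma 6 gives the claims.

In the regular case, $H_{p-2}$ and $H_{p-1}$ are the leading corners of $H_p$ and $H_{p+1}$. Taking Schur complements gives the stated description. The coefficient $1/D$ is the last diagonal entry of $H_{p-1}^{-1}$. So $D$ is positive and at most the last diagonal entry of $H_{p-1}$, which is at most $\lambda_{i,1}^2$. Also $a,c\ge0$, because $(\beta,a,c)$ is $\varepsilon$-positive.

It remains to prove $b\ge0$. Let $\sigma$ on $[\varepsilon,\infty)$ be finitely supported and represent $(\beta,a,c)$. Its moment of order $p+1$ equals $c$, by minimality of $c$. Let $P$ be the product of the factors $(r-r_j)^2$ over its atoms $r_j>\varepsilon$, multiplied by $r-\varepsilon$ if $\varepsilon$ is an atom. Singularity of $H_p(\beta,a)$ gives $\deg P\le p$, and regularity gives $\deg P\ge p$.

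Let $s>0$ be the sum of the roots of $P$, with multiplicity. If $\rho$ on $[\varepsilon,\infty)$ represents $(\beta,a+u,x')$, then
$$0\le\int rP\,d\rho-\int rP\,d\sigma\le x'-c-su .$$
Hence $2bu+u^2/D\ge su$ for all $u\ge0$, and so $b>0$. ∎

**Proof of Theorem 3(b).** Put $X=1-\sum a_i$ and $Y=\lambda_0^{-2}-\sum c_i$. By Lemmas 6, 9 and 10, an $M$-completion exists exactly when all $\beta_i$ are regular or singular and there are $u_i\ge0$, indexed by the regular branches, with
$$\sum u_i=X,\qquad\sum\big(2b_iu_i+u_i^2/D_i\big)\le Y.\tag{8}$$

Since $\sum D_i<\infty$ and $b_i\ge0$, the function $\theta\mapsto\sum D_i(\theta-b_i)_+$ is continuous and vanishes at $0$. It is unbounded if there is a regular branch. So it takes the value $X$ at some $\theta\ge0$ whenever the first equation of (8) is solvable.

For any such $\theta$, the number $u_i^*=D_i(\theta-b_i)_+$ minimizes $2b_iu+u^2/D_i-2\theta u$ over $u\ge0$. Summing over $i$ shows that $(u_i^*)$ minimizes the second sum in (8) subject to the first equation. The minimum is $\sum D_i(\theta^2-b_i^2)_+$, which proves (b). ∎

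**Proof of Theorem 3(c).** For $X,Y\ge0$, solvability of (8) is equivalent to
$$Y-2\theta X+\sum D_i(\theta-b_i)_+^2\ge0\qquad\text{for all }\theta\in\mathbb R.\tag{9}$$
Indeed, this convex function is minimal at any solution $\theta\ge0$ of $\sum D_i(\theta-b_i)_+=X$, where its value is $Y-\sum D_i(\theta^2-b_i^2)_+$. If there is no such solution, it is unbounded below.

For $p=2$ we have $\beta_i=(\alpha_it_i,\alpha_i)$. It is regular if $t_i<M$, singular if $t_i=M$, and neither if $t_i>M$. In the regular case, $\det H_3(\beta_i,x,x')=0$ reads
$$x'=\varepsilon x+\frac{(x-\varepsilon\alpha_i)^2}{\alpha_i(1-\varepsilon t_i)}.$$
Therefore
$$a_i=\alpha_i/t_i,\qquad c_i=\alpha_i/t_i^2,\qquad D_i=\alpha_i(1-\varepsilon t_i),\qquad b_i=1/t_i+\varepsilon/2 .$$
The first three formulas also hold in the singular case, where $b_i$ plays no role.

Substitute $\theta=s+\varepsilon/2$ in (9). We find that an $M$-completion exists if and only if
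$$\sup t_i\le M,\qquad X,Y\ge0,\qquad F\ge G/M\ \text{ on }\mathbb R .$$

If $X=0$, the last condition follows from the others. If $X>0$ and $\sup t_i<\infty$, then $G\ge X>0$, so $F>0$ is necessary. When $F>0$, we have $Y=F(0)>0$. The continuous quotient $G/F$ is then bounded, because it tends to $0$ at $-\infty$ and both $F$ and $G$ grow quadratically at $+\infty$. This proves (c). ∎

## 6. Proof of Theorem 4

By Lemmas 6 and 9, system (7) has a solution in which each $\rho_i$ is supported on at most $n$ points. Let $Z$ be the convex set of all solutions carried by these same finite sets. It lies in a product of simplices, since the mass of each $\rho_i$ is fixed.

The function $\Phi=\sum_i\int r^Nd\rho_i$ is affine and lower semicontinuous. So the first and third lines of (7) define a compact subset of this product. On that subset, (2) gives, for $k<\kappa$ and all $I$ and $R>0$,
$$\sum_{i>I}\int r^{p+k}d\rho_i\le R^{k+1}\sum_{i>I}\lambda_{i,1}^2+R^{k-\kappa}w(-\kappa).$$
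The series in the second line of (7) therefore converge uniformly there. Hence $Z$ is compact.

By the Krein–Milman theorem, the set of minimizers of $\Phi$ on $Z$ has an extreme point $(\rho_i)$. We apply the standard perturbation argument.

Signed measures on $\operatorname{supp}\rho_i$ that annihilate the polynomials of degree less than $p$ form a space of dimension $(K_i-p)_+$. Suppose that $\sum(K_i-p)_+>\kappa$. Then there is a nonzero family $(\sigma_i)$ of such measures, with only finitely many $\sigma_i\neq0$, such that
$$\sum_i\int r^{p+k}d\sigma_i=0\qquad(0\le k<\kappa).$$
For small $\delta>0$, both families $(\rho_i\pm\delta\sigma_i)$ are positive and satisfy the equalities in (7). If the perturbation changes $\Phi$, one of them contradicts minimality. If it does not, they contradict extremality. This proves the upper bounds.

For sharpness, choose $\varepsilon=r_1<\dots<r_n$. Let $P=\prod_j(r-r_j)^2$, divided by $r-\varepsilon$ if $N$ is odd. This polynomial is monic of degree $N$ and nonnegative on $[\varepsilon,\infty)$.

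The vectors $(1,r_j,\dots,r_j^{p-1})$ span a space of dimension $\min(p,n)$. Choose $\sigma=\sum_j\sigma_j\delta_{r_j}$ with generic positive masses, so that its vector of first $p$ moments is not a linear combination of fewer than $\min(p,n)$ of these vectors. Normalize so that $\int r^pd\sigma=1$. Choose $\pi_i>0$ with
$$\sum\pi_i=1,\qquad(1-\pi_1)\sigma(\mathbb R)<\min_j\sigma_j .$$
Define the data by (7), with $\rho_i=\pi_i\sigma$ and equality in the last line.

Let $(\rho_i')$ be any solution of (7), and put $\rho=\sum\rho_i'$. Then $\int P\,d\rho\le\int P\,d\sigma=0$. So $\rho$ lives on $\{r_1,\dots,r_n\}$, and comparing the first $n\le N$ moments gives $\rho=\sigma$.

By the choice of $\sigma$, each $\rho'_i$ has at least $\min(p,n)$ atoms. The total mass of $\sum_{i\ge2}\rho_i'$ is less than every $\sigma_j$, so $\rho'_1$ has all $n$ atoms. If $N$ is even, then $P\ge0$ on $\mathbb R$, and the argument applies with any norm bound. ∎

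## 7. Proof of Theorem 5

**(a)** Let
$$C_k=\frac1{k+1}\binom{2k}k=\frac2\pi\int_0^\pi(4\cos^2\varphi)^k\sin^2\varphi\,d\varphi$$
be the Catalan numbers. Choose $\pi_i>0$ with $\sum\pi_i=1$, and define the data by
$$w(i,j)=\pi_iC_{p-j}/C_p,\qquad w(-k)=C_{p+k}/C_p .$$
The restriction to $T_{\eta,\kappa}$ has an $M$-completion if and only if $(C_0,\dots,C_N)$ is $\varepsilon$-positive. In one direction, sum the measures in (7). In the other, split a representing measure in the proportions $\pi_i$.

The $C_k$ are the moments of a measure $\nu$ with support $[0,4]$, so the matrices $H_{2j}$ are positive definite. The largest odd index not exceeding $N$ is $2n-1$. The condition $H_{2n-1}\succeq0$ says that
$$\varepsilon\le\min_{q\ne0,\ \deg q<n}\frac{\int rq^2\,d\nu}{\int q^2\,d\nu}.$$
By Gaussian quadrature, this minimum is the least zero of the $n$-th orthogonal polynomial of $\nu$.

In the variable $r=4\cos^2\varphi$, that polynomial is $\sin((2n+1)\varphi)/\sin\varphi$. Its least zero is
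$$4\cos^2\frac{n\pi}{2n+1}=4\sin^2\frac\pi{4n+2}.$$
This gives the stated least norms, which tend to infinity with $\kappa$. By Lemma 9, an $M$-completion on $T_{\eta,\infty}$ would give an $M$-completion of every restriction. Hence none exists for any $M$.

**(b)** Necessity follows by summing the measures in (7).

For sufficiency we adapt the compactness idea of [2, Theorem 5.7], working in the variable $r=1/t$, where no common norm bound is needed. The $\bar m_k$ are finite, since the restrictions have bounded completions. For each finite $\kappa$, take a solution $(\rho_i^\kappa)$ of (7) on $(0,\infty)$.

For fixed $k$ and large $\kappa$, the numbers $\int r^kd\rho_i^\kappa$ have sum $\bar m_k$. Along a diagonal subsequence they converge, for all $i$ and $k$, to numbers $x_{i,k}$. By (2), for large $\kappa$,
$$\sum_{i>I}\int r^kd\rho_i^\kappa\le R^k\sum_{i>I}w(i,p)+\bar m_{k+1}/R .$$
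The tails are thus uniformly small, so $\sum_ix_{i,k}=\bar m_k$.

Each sequence $(x_{i,k})_k$ is $0$-positive and begins with $\beta_i$. It is therefore the moment sequence of a measure $\rho_i$ on $[0,\infty)$, and $\sum\rho_i$ has moments $\bar m$. Log-convexity of these moments gives, for $k>p$,
$$\bar m_k/\bar m_0\le(\bar m_k/\bar m_{k-1})^k=\lambda_{-(k-p-1)}^{-2k}.$$
Hence $\sum_k\bar m_k^{-1/(2k)}=\infty$. By Carleman's criterion for the Stieltjes problem [11], $\bar m$ has only one representing measure on $[0,\infty)$.

If $\bar m$ is $\varepsilon$-positive, Lemma 6 shows that this measure lives on $[\varepsilon,\infty)$. Then so does every $\rho_i$, and Lemma 9 gives an $M$-completion. ∎
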